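\documentclass[12pt]{amsart}
\usepackage[left=2.75cm,right=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\sm}{\mathbb{S},\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Grafting via the Thurston metric]{Meromorphic Projective Structures:\\
Grafting via the Thurston Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Gupta, building on work of Gupta--Mj, proved that grafting
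parametrizes the space of signed meromorphic projective structures on a marked
and bordered surface. In this article we give a short proof of their theorem.
The Thurston metric of a grafted surface bounds the Schwarzian derivative and
has finite total curvature at each end, so an argument of Huber shows that
every end is a pole. The exponent at a regular singularity is computed as one
period, and continuity comes from a normal families argument. Irregular
singularities are treated along the way, so the grafting theorem of Gupta--Mj
is reproved and not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb S$ be a compact connected oriented surface of genus $g$ with
$k\geq0$ boundary circles, and let $\mathbb M\subset\mathbb S$ be a non-empty
finite set with $n_i-2\geq1$ points on the $i$-th circle. The pair $(\sm)$ is
called a marked and bordered surface. We write $\mathbb P$ for the set of
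interior points of $\mathbb M$, and require $|\mathbb M|\geq3$ when $g=0$.

In a local coordinate $z$, the developing map $f$ of a complex projective
structure is a ratio of two solutions of
\begin{equation}\label{schw}
u''+\tfrac12\,q\,u=0,
\end{equation}
where $q=\{f,z\}=(f''/f')'-\frac12(f''/f')^2$ is the Schwarzian derivative. A
structure on a punctured Riemann surface is \emph{meromorphic} if $q$ is
meromorphic at the punctures. Those marked by $(\sm)$ have $k$ irregular
singularities, which are poles of orders $n_1,\dots,n_k$, and a regular
singularity, a pole of order at most two, for each point of $\mathbb P$.

On a closed surface, Thurston showed that grafting hyperbolic surfaces along
measured laminations parametrizes all projective structures (see
\cite{KT,Dum}). The meromorphic analogue involves a sign at each point of
$\mathbb P$; the spaces are recalled in \S2. We shall give a new proof of:

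\begin{theorem}[Ghosh--Gupta {\cite[Theorem 1.1]{GG}}]\label{thm1}
Grafting defines a homeomorphism
\[
\widehat{\Gr}:\T^\pm(\sm)\times\ML^\pm(\sm)\longrightarrow\PS^\pm(\sm).
\]
\end{theorem}

The case $\mathbb P=\emptyset$ is due to Gupta--Mj \cite{GM}, and the proof in
\cite{GG} quotes their results for the irregular singularities. At a regular
singularity it identifies the developing map case by case, extending
\cite{Gup}, and for the inverse map it uses these normal forms to find pleating
lines. The continuity of grafting is sketched there by analogy with closed
surfaces. See also \cite{Baba2} for the Thurston parameters at poles of order
at most two, and \cite{BB2} for grafting on surfaces of finite type.

\medskip

Like these papers, we start from the theorem of Thurston and Kulkarni--Pinkall
that almost every projective surface, of any topological type, is grafted from
a unique hyperbolic surface. We then work with the Thurston metric. If the
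hyperbolic surface has finite area, this metric has finite total curvature at
each end. It therefore grows polynomially, and so does $q$
(Proposition~\ref{mero}). This one argument covers cusps, closed geodesics and
crowns. The orders of the poles need no separate computation, because they are
forced by the converse statement (Proposition~\ref{ends}). For the signs we
need only the period of $\log f'$ (Lemma~\ref{exp}). Finally we prove that the
\emph{inverse} of grafting is continuous, which avoids estimating the conformal
moduli of a grafted surface.

The tools are classical. Comparisons between the Thurston metric and the
Schwarzian derivative appear in Anderson's thesis \cite{And}.
Lemma~\ref{huber} is due to Huber \cite{Hub}, and we use it as Osserman does
for minimal surfaces \cite[\S9]{Oss}; similar correspondences between polygons
and polynomial differentials occur in \cite{HTTW,DW}. The asymptotics at an
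irregular singularity are those of Liouville and Hille \cite{Hil}, which also
underlie \cite{GM}. Lemma~\ref{local} is an estimate of the kind used by
Epstein--Marden \cite{EM}. Besides classical analysis, we assume only
Theorem~\ref{kp} and the standard facts on the parameter spaces listed in \S2.
The results of \cite{GG} on the monodromy map are not discussed here.

\section{Signed parameter spaces}

Let $S=\mathbb S\setminus(\partial\mathbb S\cup\mathbb P)$ and
$\chi=6g-6+\sum_i(n_i+1)+3|\mathbb P|$. A \emph{boundary arc} is a component of
$\partial\mathbb S\setminus\mathbb M$. From now on we drop $(\sm)$ from the
notation.

\subsection{Hyperbolic surfaces}
A \emph{crowned surface} is a complete hyperbolic surface of finite area with
geodesic boundary. Each end of its interior is a cusp, a closed boundary
geodesic, or a \emph{crown}. A crown is a cyclic chain of boundary lines, its
\emph{sides}, in which consecutive sides are asymptotic and enclose a
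\emph{spike}.

A point of $\T^\pm$ is a marked crowned surface $X$, with a side for each
boundary arc and a cusp or closed geodesic for each $p\in\mathbb P$, together
with a sign on each closed boundary geodesic. Let $l_p\in\R$ be the signed
length, which is zero at a cusp. Every lift of a point of $\mathbb M$ gives a
point of $\partial\HH^2$. This is the tip of a spike, or a fixed point of a
peripheral element, attracting or repelling according to the sign of $l_p$. The
logarithms of the cross-ratios of these points, over the interior edges of an
ideal triangulation, identify $\T^\pm$ with $\R^\chi$ \cite{FG}.

\subsection{Measured laminations}\label{sec:ml}
Let $\lambda$ be a measured geodesic lamination on the interior of a crowned
surface $X$. Near the ends it consists of finitely many isolated leaves
\cite[\S I.4.2]{CEG}. These run into cusps or spikes, or spiral onto closed
boundary geodesics, in a common direction at each one. If we forget the
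directions of spiralling, the set of such laminations does not depend on $X$.

A point of $\ML^\pm$ is such a lamination with a sign at each $p\in\mathbb P$
that some leaf enters. Let $\alpha_p\in\R$ be the signed total weight of the
leaves entering $p$. The topology is given by the $\alpha_p$ and by the
intersection numbers with closed curves and with arcs joining sides. Shear
coordinates identify $\ML^\pm$ with $\R^\chi$; see \cite{FG}, and also
\cite{AIK,GM}. (The functions above determine the lamination and are continuous
and homogeneous in these coordinates. By compactness of the unit sphere, they
define the same topology.)

When $l_p\alpha_p\neq0$, the signs prescribe the direction of spiralling, as in
\cite{GG}. Lift the boundary geodesic to the imaginary axis of the upper
half-plane so that the spiralling leaves are vertical. They are to lie on its
left if $l_p\alpha_p>0$, and on its right if $l_p\alpha_p<0$. Thus an unsigned
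pair $(X,\lambda)$ determines each $l_p+i\alpha_p$ up to sign, and
\begin{equation}\label{signs}
\parbox{0.82\textwidth}{a point of $\T^\pm\times\ML^\pm$ is a pair
$(X,\lambda)$ together with a choice, for each $p\in\mathbb P$, of one of the
numbers $\pm(l_p+i\alpha_p)$.}
\end{equation}

\subsection{Projective structures}
A pole of order $n\geq3$ has $n-2$ horizontal directions, along which
$q\,dz^2$ is asymptotically positive. A marking of a meromorphic structure
amounts to an identification of the punctured surface with $S$, up to isotopy,
and an equivariant order-preserving labelling of the lifted horizontal
directions by the lifted boundary arcs. The same holds for a crowned surface,
with sides in place of directions. (In \cite{GG} the directions are labelled by
marked points. We replace each marked point by the arc that follows it; another
convention would only change all markings in a fixed way.)

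The space $\PS$ of marked structures is a complex manifold of dimension $\chi$,
which is locally the base of a holomorphic family of such structures
\cite[Proposition 8.2]{AB}. At $p\in\mathbb P$ write $q=(a_p+o(1))z^{-2}$. An
\emph{exponent} at $p$ is either of the numbers
\[
r_p=\pm2\pi i\sqrt{1-2a_p}.
\]
The signed space $\PS^\pm\subset\PS\times\C^{\mathbb P}$ consists of structures
with a choice of exponents. By Riemann--Roch we can vary each $a_p$ while
fixing the others, so $(a_p):\PS\to\C^{\mathbb P}$ is a submersion. Hence
$\PS^\pm$ is also a complex manifold of dimension $\chi$ (\emph{cf.}
\cite[\S8.2]{AB}).

\section{The Grafting Theorem}

Let $Z$ be a projective surface with developing map $f:\wt Z\to\cp$. A
\emph{round disk} is a holomorphic map $\phi:\D\to\wt Z$ such that $f\circ\phi$
is M\"obius; it is necessarily injective. A point of $\partial\D$ is
\emph{ideal} if $\phi$ leaves every compact set as we approach it. The
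\emph{Thurston metric} has density
\[
\rho(x)=\inf\{\,2/|\phi'(0)| : \phi \text{ is a round disk with } \phi(0)=x\,\},
\]
and we write $d_\rho$ for its distance on $\wt Z$.

Call $Z$ \emph{exceptional} if $\wt Z$ is projectively $\cp$, $\C$, or the
universal cover of $\C^*$. A non-compact exceptional surface is $\C$ or
$\C/\omega\mathbb Z$, with $f(w)=w$ or $e^w$. It has genus zero and
$|\mathbb M|\leq2$, so no point of $\PS$ is exceptional.

We shall use the following result of Thurston and Kulkarni--Pinkall \cite{KP},
in the form developed in \cite[\S2.5 and Chapters 3, 4]{BB1}. For expositions
see \cite[\S4]{Dum} and \cite{Baba1}.

\begin{theorem}\label{kp}
Consider pairs $(X,\lambda)$, where $X=H/\Gamma$, the set $H\subset\HH^2$ is
closed and convex with non-empty interior and is bounded by complete geodesics,
$\Gamma$ is a torsion-free Fuchsian group preserving $H$, and $\lambda$ is a
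measured geodesic lamination on the interior of $X$. Up to isomorphism,
grafting $(X,\lambda)\mapsto Z=\Gr(X,\lambda)$ is a bijection from these pairs
to the non-exceptional projective surfaces. It has the following properties.
\begin{itemize}
\item[(a)] The metric $\rho$ is complete and of class $C^1$. The infimum
defining $\rho(x)$ is attained by a disk $\phi_x$, unique up to rotation. A
round disk with two ideal points is extremal at every point of its geodesic
joining them.

\item[(b)] There is a collapsing map $\kappa:Z\to X$ which, up to isotopy,
identifies $Z$ with the interior of $X$. It is an isometry over the complement
of $\lambda\cup\partial X$. In the universal cover, a strip
$\{0\leq\im w\leq a\}$ lies over each leaf of weight $a>0$, and a half-plane
$\{\im w\geq0\}$ lies over each boundary geodesic that can be reached by an arc
of finite transverse measure. On these, $f=e^w$ up to a M\"obius map,
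$\rho=|dw|$, and $\kappa$ collapses vertical lines. All other fibres are points,
and the other boundary geodesics are omitted.

\item[(c)] For $x,y\in\wt Z$ let $\delta(x,y)$ be the distance from $\kappa x$
to $\kappa y$ in $\HH^2$. Let $\mu(x,y)$ be the transverse measure between $x$
and $y$, where a strip or half-plane contributes the width crossed. Thus $\mu$
is distance in the tree dual to $\lambda$, with a ray attached for each
half-plane. Then $\delta,\mu\leq d_\rho$, and $x,y$ are joined by a path of
length at most $\delta(x,y)+\mu(x,y)$ along which $\delta$ and $\mu$ are
additive.

\item[(d)] Let $v(x)$ be the unit vector in $\HH^3$ that points at $f(x)$ and is
normal to the plane bounded by the circle $\partial(f\phi_x(\D))$. Let
$\mathbf n$ be the unit normal field of $\HH^2\subset\HH^3$, and normalize $f$
so that $v(x)=\mathbf n(\kappa x)$. Then $v(y)=B\,\mathbf n(\kappa y)$, where
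the bending cocycle $B$ is a limit of products of rotations about the leaves or
boundary geodesics that meet $[\kappa x,\kappa y]$, all in the same sense and
of total angle $\mu(x,y)$.
\end{itemize}
\end{theorem}

Parts (b)--(d) describe the grafting construction, and are evident when
$\lambda$ is discrete. The path in (c) is the one lying over the segment
$[\kappa x,\kappa y]$.

\subsection{Two estimates for the Thurston metric}
Recall three facts about a locally injective meromorphic function $h$ on $\D$
(see \cite{Leh}). If $h$ is injective then $|\{h,z\}|\leq6$ at $0$ (Kraus). If
$|\{h,z\}|\leq2$ on $\D$ then $h$ is injective (Nehari). If $h$ is injective
and finite, its image contains the disk of radius $|h'(0)|/4$ about $h(0)$
(Koebe).

\begin{lem}\label{compare}
Let $\xi$ be a coordinate near $x\in\wt Z$, and write $\rho=\rho_\xi|d\xi|$.
\begin{itemize}
\item[(i)] If $\xi$ is defined and injective on $\phi_x(\frac12\D)$, then
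$|\{f,\xi\}|\leq6\rho_\xi^2$ at $x$.
\item[(ii)] If the chart contains the disk $|\xi-\xi(x)|<1$ and
$|\{f,\xi\}|\leq2$ there, then $\rho_\xi(x)\leq8$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $\psi=\xi\circ\phi_x$ is injective on $\frac12\D$, so its
Schwarzian at $0$ has modulus at most $24$. Since $f\circ\phi_x$ is M\"obius,
the chain rule gives $|\{f,\xi\}|\,|\psi'(0)|^2\leq24$ at $x$. Finally
$\rho_\xi(x)=2/|\psi'(0)|$.

(ii) By Nehari, $f$ is injective on this disk, and we may assume that it omits
$\infty$. Inverting $f$ on the disk provided by Koebe gives a round disk $\phi$
with $\phi(0)=x$ and $|(\xi\circ\phi)'(0)|=\frac14$.
\end{proof}

Let $\delta^*(x,y)$ be the distance between the base points of $v(x)$ and
$v(y)$. Let $\mu^*(x,y)$ be the angle between these vectors after parallel
transport along the segment joining the base points. Both depend only on the
extremal disks at $x$ and $y$.

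\begin{lem}\label{local}
There is a universal constant $C$ such that
$|\delta-\delta^*|+|\mu-\mu^*|\leq C\,d_\rho^2$ at every pair $(x,y)$ with
$d_\rho(x,y)\leq1$.
\end{lem}

\begin{proof}
Put $\epsilon=d_\rho(x,y)$. The axes of the rotations in Theorem~\ref{kp}(d)
are disjoint, coherently oriented, and pass within $\epsilon$ of $\kappa x$.
Their infinitesimal generators are therefore within $O(\epsilon)$ of the
generator for a single geodesic of $\HH^2$ through $\kappa x$. The total angle
is $\mu\leq\epsilon$, so $B$ is within $O(\epsilon^2)$ of the rotation $B_0$ by
the angle $\mu$ about that geodesic. Since $B_0$ fixes $\kappa x$, the vectors
$\mathbf n(\kappa x)$ and $B_0\mathbf n(\kappa y)$ have distance exactly
$\delta$ and angle exactly $\mu$.
\end{proof}

\subsection{Grafting a crowned surface}
We include the short proof of the case of Huber's theorem that we need.

\begin{lem}\label{huber}
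Let $\rho|dz|$ be a continuous metric on $\{1<|z|<R\}$, $R\leq\infty$, that is
complete at the outer end. Suppose that $\Delta\log\rho$ is a positive measure
of finite mass. Then $R=\infty$ and $\rho=O(|z|^N)$ as $z\to\infty$, for some
$N$.
\end{lem}

\begin{proof}
Write $\Delta\log\rho=2\pi\sigma$ and $U(z)=\int\log|1-z/\xi|\,d\sigma(\xi)$.
Then $U\leq\|\sigma\|\log(1+|z|)$. The function $\log\rho-U$ is harmonic, so it
equals $b\log|z|+\re\sum_{j\in\mathbb Z}c_jz^j$. Put $F=\sum_{j\geq0}c_jz^j$,
which is holomorphic on $\{|z|<R\}$. Near the outer end we get
$\rho\leq C|z^Ne^F|$ for some integer $N\geq0$.

The metric $|z^Ne^F\,dz|$ on the disk $\{|z|<R\}$ is therefore complete. It is
flat apart from a cone point of angle $2\pi(N+1)$ at the origin. By
Cartan--Hadamard it is isometric to the cone $(\C,|z^Ndz|)$. The isometry is a
conformal map of $\{|z|<R\}$ onto $\C$ fixing $0$. Hence $R=\infty$, the map is
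linear, and $F$ is constant.
\end{proof}

\begin{prop}\label{mero}
If $X$ is a crowned surface, then every end of $Z=\Gr(X,\lambda)$ is
conformally a puncture, and the projective structure is meromorphic.
\end{prop}

\begin{proof}
Take a small annular neighbourhood $\{1<|z|<R\}$ of an end. The leaves of
$\lambda$ are isolated there, so it is a locally finite union of Euclidean and
hyperbolic pieces, the latter of finite total area. Since $\rho$ is $C^1$, the
distribution $\Delta\log\rho$ is the area measure of the hyperbolic pieces. By
Lemma~\ref{huber}, $R=\infty$ and $\rho=O(|z|^N)$.

The set $\phi_x(\frac12\D)$ lies within distance $\log3$ of $x$. By
completeness it lies over the annulus when $|z(x)|$ is large, and a branch of
$\log z$ is injective on it. Since $\{f,\log z\}=z^2q-\frac12$,
Lemma~\ref{compare}(i) gives $|z^2q-\frac12|\leq6|z|^2\rho^2$. So $q$ has
polynomial growth, and is meromorphic at $\infty$.
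\end{proof}

\subsection{Bijectivity of the unsigned grafting map}

\begin{prop}\label{ends}
Let $(X,\lambda)$ be as in Theorem~\ref{kp}, and suppose that $\Gr(X,\lambda)$
is a meromorphic projective structure.
\begin{itemize}
\item[(i)] At a regular singularity, $X$ has a cusp or a closed boundary
geodesic.
\item[(ii)] At a pole of order $n\geq3$, $X$ has a crown with $n-2$ sides. The
vertical rays in the half-plane over a side tend to the pole along one
horizontal direction. This gives an equivariant order-preserving bijection
between lifted sides and lifted horizontal directions.
\end{itemize}
\end{prop}

\begin{proof}
Put the singularity at $z=\infty$.

(i) Here $\{f,\log z\}$ is bounded. Applying Lemma~\ref{compare}(ii) to a
multiple of $\log z$, we see that the circles $|z|=\mathrm{const}$ have bounded
$\rho$-length. They are essential, since otherwise $Z=\C$ and $q=0$, which is
exceptional. As $\kappa$ is $1$-Lipschitz, the injectivity radius of
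$\HH^2/\Gamma$ is bounded on our end of $X$.

If this end of $\HH^2/\Gamma$ is a cusp, then $X$ has the same cusp, by
convexity. Otherwise it flares out to an open interval
$I\subset\partial\HH^2$. The injectivity radius is unbounded along a ray to a
point of $I$, so $H$ has no ideal point in $I$. Now $H$ is the convex hull of
its ideal points, and is invariant under the peripheral element stabilizing
$I$. So that element is hyperbolic and its axis is a boundary geodesic of $H$.

\smallskip
(ii) On the universal cover of a punctured neighbourhood of the pole, put
\[
\zeta=\int\sqrt{-2q}\,dz\sim c\,z^{(n-2)/2}.
\]
The lifted horizontal directions are $\arg\zeta=\theta_j:=\frac\pi2+j\pi$, for
$j\in\mathbb Z$. For large $R$, the function $\zeta$ is a coordinate on the
sector $\{|\zeta|>R,\ |\arg\zeta-\theta_j|<\frac{2\pi}3\}$. Since
$\{z,\zeta\}=O(\zeta^{-2})$, equation \eqref{schw} takes the form
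\[
u''=\bigl(\tfrac14+\eta\bigr)u,\qquad \eta=O(\zeta^{-2})
\]
in this coordinate. Up to deck transformations there are finitely many sectors,
and after changing the sign of $\zeta$ they are all alike. We treat $j=0$.

For large $R$, the equations
\[
y_\pm(\zeta)=1\pm i\int_0^\infty(e^{\pm it}-1)\,(\eta y_\pm)(\zeta+it)\,dt
\]
define contractions of the space of bounded holomorphic functions on
$\{\im\zeta>R\}$. Their solutions satisfy $y_\pm=1+O(1/R)$, and differentiating
shows that $e^{\pm\zeta/2}y_\pm$ solve the differential equation. So we may take
\[
f=e^w,\qquad w=\zeta+\log(y_+/y_-),\qquad |w-\zeta|<1.
\]
By Rouch\'e's theorem, $w$ maps a subregion bijectively onto
$\{\im w>R+1\}$.

For $b>R+3$ the strip $\{|\im w-b|<\frac\pi2\}$ is a round disk. Its central
line runs to the pole in both directions, so by Theorem~\ref{kp}(a) the strip
is the extremal disk along that line. In the upper half-space, $v$ is then
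based at the point of height $e^{\re w}$ above $0$. Thus $\delta^*$ vanishes on
each vertical ray in $\{\im w>R+3\}$, and by Lemma~\ref{local}, $\kappa$ is
constant on it. By Theorem~\ref{kp}(b), this region lies in the half-plane
$W_0$ over a boundary geodesic $G_0$ of $H$. Since $\rho=|dw|$ on the region,
$w$ is the Euclidean coordinate of $W_0$ up to translation. In particular all
vertical rays of $W_0$ tend to the direction $\theta_0$. We obtain $W_j$ and
$G_j$ in the same way, and distinct directions in $\wt Z$ give distinct
geodesics.

As $t\to-\infty$, the segment $\{\re\zeta=t,\ |\im\zeta|\leq R+5\}$ joins $W_0$
to $W_1$, and its $\rho$-length stays bounded by Lemma~\ref{compare}(ii). The
images of its endpoints under $\kappa$ run out along $G_0$ and $G_1$, so these
geodesics are asymptotic. Letting $t\to+\infty$ shows that the other end of
$G_0$ is asymptotic to $G_{-1}$. The $G_j$ therefore form a chain, which the
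peripheral element shifts by $n-2$. They project to a crown with $n-2$ sides.
\end{proof}

\begin{coro}\label{bij}
Grafting is a bijection from pairs $(X,\lambda)$, with $X$ a crowned surface
marked by $(\sm)$, onto $\PS$.
\end{coro}

\begin{proof}
By Theorem~\ref{kp}, a structure in $\PS$ is grafted from a unique pair. By
Proposition~\ref{ends}, $X$ is crowned, it has the required ends, and its
markings correspond to those of the structure. Conversely, grafting such a
surface gives a meromorphic structure by Proposition~\ref{mero}. Its poles have
the required orders, since by Proposition~\ref{ends} any other orders would
give $X$ different ends.
\end{proof}

\subsection{The signed grafting map}

\begin{lem}\label{exp}
The exponents of $\Gr(X,\lambda)$ at $p\in\mathbb P$ are $\pm(l_p+i\alpha_p)$.
\end{lem}

\begin{proof}
Suppose first that the end is a cusp, or has spiralling leaves. Lift it to the
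upper half-plane so that the leaves are vertical, and let
$\tau\mapsto e^t\tau+b$ be the generating deck transformation that moves them
to the right. By the convention of \S\ref{sec:ml},
$t-i|\alpha_p|=\pm(l_p+i\alpha_p)$. Let $V$ be the unit vector field on the end
of $Z$ that points upwards in the hyperbolic pieces and continues along the
strips. Grafting at a vertical leaf turns everything on its right clockwise
about its foot. So $f$ is finite on the end, and
\[
df(V)=i\,(\im\kappa)\,e^{-i\theta},
\]
where $\theta$ is the total width of strips crossed from left to right. Hence
$\log df(V)$ has period $\pm(l_p+i\alpha_p)$ around the end. In the remaining
case the end is a half-cylinder, with $f=e^w$ and $w\sim w+l_p$, and the same
conclusion holds for the vertical unit field $V$.

In either case $V$ is transverse to a simple loop around the puncture. If $z$
is a coordinate at the puncture, $dz(V)/z$ therefore has winding number zero.
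It follows that $\log(zf'(z))$ also has period $\pm(l_p+i\alpha_p)$.

Now $(f')^{-1/2}$ is a solution of \eqref{schw} that is multiplied by a
constant on going around the puncture. At a regular singular point, such a
solution is $z^\sigma$ times a function that is holomorphic and non-zero at the
puncture, where $\sigma(\sigma-1)+a_p/2=0$. So the period of $\log(zf')$ is
$\pm2\pi i(1-2\sigma)=\pm2\pi i\sqrt{1-2a_p}$.
\end{proof}

As in \cite{GG}, we define $\widehat{\Gr}$ by giving $\Gr(X,\lambda)$ the
exponents $r_p=l_p+i\alpha_p$. By \eqref{signs}, Corollary~\ref{bij} and
Lemma~\ref{exp}, it is a bijection.

\subsection{Continuity and proof of Theorem \ref{thm1}}
Let $P_\nu\to P$ in $\PS^\pm$. We attach the index $\nu$ to the objects
associated with $P_\nu$. By uniformization, we may identify all the universal
covers with $\Omega=\D$ or $\C$ so that deck transformations converge,
$\gamma_\nu\to\gamma$, and $f_\nu\to f$ locally uniformly.

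The structures lie in a holomorphic family, so near an irregular singularity
the coordinates $\zeta_\nu$ converge and the proof of
Proposition~\ref{ends}(ii) works with one value of $R$. Consequently, for each
lifted side $G$ there is a non-empty open set $O_G\subset\Omega$ that lies in
the half-plane over $G$, both for $P$ and for $P_\nu$ with $\nu$ large.

\begin{lem}\label{disks}
We have $\rho_\nu\to\rho$ and $v_\nu\to v$ locally uniformly on $\Omega$.
\end{lem}

\begin{proof}
Let $x_\nu\to x$, and let $\phi_\nu$ be the extremal disk of $P_\nu$ at
$x_\nu$. Normalize all extremal disks to have positive derivative at $0$. It
suffices to show that $\phi_\nu\to\phi_x$. For $t<1$, the map $f$ is injective
near the closure of $\phi_x(t\D)$. By Rouch\'e's theorem there are round disks
of $P_\nu$ converging to $\tau\mapsto\phi_x(t\tau)$. Hence
$\limsup\rho_\nu(x_\nu)\leq\rho(x)$.

The $\phi_\nu$ form a normal family. This is clear if $\Omega=\D$. If
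$\Omega=\C$, they are injective, so it is enough to bound $\phi_\nu'(0)$. Were
this unbounded, Koebe's theorem would make the $f_\nu$ injective on arbitrarily
large disks. Then $f$ would be M\"obius and $P$ exceptional.

Any limit $\phi$ has $\phi(0)=x$ and $\phi'(0)\geq2/\rho(x)$, and $f\circ\phi$
is a non-constant limit of M\"obius maps. So $\phi$ is an extremal round disk,
and $\phi=\phi_x$ by uniqueness.
\end{proof}

\begin{lem}\label{dist}
We have $\delta_\nu\to\delta$ and $\mu_\nu\to\mu$ locally uniformly on
$\Omega\times\Omega$.
\end{lem}

\begin{proof}
These functions are locally uniformly Lipschitz, so it suffices to fix $x$ and
$y$. Consider the paths from $x$ to $y$ that Theorem~\ref{kp}(c) provides for
$P$ and for $P_\nu$. In its own metric, each has length at most twice the
distance from $x$ to $y$. Since $\rho$ is complete and $\rho_\nu\to\rho$
locally uniformly, both paths lie in a fixed compact set for large $\nu$. Each
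can be cut into $N$ arcs of length $O(1/N)$ in both metrics.

By Lemmas~\ref{local} and~\ref{disks}, the values of $\delta$ and $\delta_\nu$
on the endpoints of such an arc differ by $O(N^{-2})+o(1)$ as $\nu\to\infty$.
Sum over the arcs, using additivity for the structure to which the path belongs
and the triangle inequality for the other. The first path gives
$\delta_\nu(x,y)\leq\delta(x,y)+O(1/N)+o(1)$, and the second gives the same
with $\delta$ and $\delta_\nu$ exchanged. Let $\nu\to\infty$ and then
$N\to\infty$. The argument for $\mu$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The map $\widehat{\Gr}$ is a bijection between manifolds of dimension $2\chi$.
By invariance of domain it is enough to show that its inverse is continuous.
Let $P_\nu\to P$ as above. The numbers $l_p=\re r_p$ and $\alpha_p=\im r_p$
converge.

\smallskip
\emph{The hyperbolic surfaces.} A point of $\HH^2$ is determined continuously
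by its distances from three non-collinear points. By Lemma~\ref{dist}, we may
therefore compose the maps $\kappa_\nu$ with isometries so that
$\kappa_\nu\to\kappa$ locally uniformly. By equivariance, the Fuchsian
holonomies converge. A lifted side $G$ is the geodesic containing
$\kappa(O_G)$, so the sides converge, and with them the tips of the spikes. The
fixed point chosen at a lift of $p\in\mathbb P$ also converges: either
$l_p\neq0$ and the sign is eventually constant, or the limiting peripheral
element is parabolic and has only one fixed point. So the cross-ratios
converge, and $X_\nu\to X$ in $\T^\pm$.

\smallskip
\emph{The laminations.} The intersection number with a closed curve $\gamma$ is
its translation length on the dual tree. For any $x\in\Omega$ this equals
\[
\max\{0,\ \mu(x,\gamma^2x)-\mu(x,\gamma x)\}.
\]
For each lifted side $G$ choose $x_G\in O_G$, and let $e_G$ be its depth in the
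half-plane over $G$. An arc whose lift joins distinct sides $G$ and $G'$ has
intersection number
\[
\mu(x_G,x_{G'})-e_G-e_{G'}.
\]
Let $G^-$ and $G^+$ be the sides adjacent to $G$. A leaf separating $G$ from
both would have the same endpoints as $G$, so there is none. Hence
\[
2e_G=\mu(x_G,x_{G^-})+\mu(x_G,x_{G^+})-\mu(x_{G^-},x_{G^+}).
\]
For large $\nu$ these formulas hold for $P_\nu$ with the same points. By
Lemma~\ref{dist} all intersection numbers converge, so $\lambda_\nu\to\lambda$
in $\ML^\pm$.
\end{proof}

\end{document}
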